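\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dR}{\mathrm{dR}}
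\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{abstract}
We prove that the $p$-adic height equations of quadratic Chabauty cut out a finite set over an arbitrary number field, provided that the $p$-adic logarithm is injective on the Mordell--Weil space and the Jacobian has real multiplication of degree greater than the number of archimedean places. No hypothesis is made on the Galois conjugates of the curve or on the splitting of $p$. For fields with one archimedean place this is the condition of Balakrishnan and Dogra, and for totally real fields it is the condition predicted by counting equations.
\end{abstract}

\title[Quadratic Chabauty over number fields]{Quadratic Chabauty over number fields:\\ finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 11G50; Secondary 11G30}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

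Let $K$ be a number field of degree $d$ and signature $(r_1,r_2)$, and let $X/K$ be a smooth projective curve of genus $g>1$ with a rational point $b$. Write $J$ for its Jacobian, $r$ for the rank of $J(K)$, and $\rho$ for the rank of the N\'eron--Severi group $\NS(J)$ over $K$. The set $X(K)$ is finite by Faltings' theorem \cite{faltings}. To determine it, one usually tries to place it inside a finite set of $p$-adic points with computable equations.

The method of Chabauty and Coleman does this when $r<g$. Kim \cite{kim} refined it to a decreasing sequence of sets indexed by depth, and Zehavi \cite{zehavi} has recently shown that over $\Q$ these are finite in sufficiently large depth. For projective curves, however, most computations beyond depth one take place in depth two and rest on the following theorem.

\begin{Theorem}[Balakrishnan--Dogra {\cite[Theorem 1.2, Lemma 3.2]{BD1}}]\label{thm:BD}
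Let $K$ be $\Q$ or an imaginary quadratic field, and let $\mathfrak p$ lie above a split prime $p$ of good reduction.\\
(i) If $r<g+\rho-1$, then the depth two set $X(K_{\mathfrak p})_2$ is finite.\\
(ii) If $r=g$, $\rho>1$ and the closure of $J(K)$ has finite index in $J(K_{\mathfrak p})$, then $X(K_{\mathfrak p})_2$ satisfies an explicit equation in $p$-adic heights and logarithms which has finitely many solutions.
\end{Theorem}

These are the fields with a single archimedean place, that is, with finitely many units. Over other fields one follows Siksek \cite{siksek} and uses all primes above $p$ at once. There are then $d$ unknowns, and counting equations suggests finiteness when
\begin{equation}\label{eq:expected}
r\le d(g-1)+(r_2+1)(\rho-1).
\end{equation}
The equations were constructed in \cite{BBBM,BBHJM}, where finiteness is checked in examples by solving them. A geometric version is given in \cite{CLXY}, whose authors ask for conditions that guarantee finiteness. The difficulty is that the equations can become dependent along a subvariety, for instance when $X$ descends to a subfield or when two of its conjugates are related by a correspondence. The closest earlier result is due to Dogra \cite[Proposition 1.1]{dogra}. He assumes that $p$ splits completely and that no two Galois conjugates of $J$ have a common geometric isogeny factor, and deduces from \eqref{eq:expected} that $X(K_v)_2$ is finite for some prime $v$ above $p$.

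In this paper we extend Theorem \ref{thm:BD} to every number field. We make no assumption on the conjugates of $X$ or on the splitting of $p$, and we prove finiteness of the whole set of solutions.

To state the results, fix a prime $p$ which is unramified in $K$ and above which $X$ has good reduction. Put $K_p=K\otimes\Q_p$, and let $k$ be the dimension of the kernel of
\[
\log:J(K)\otimes\Q_p\longrightarrow \Lie(J)\otimes_{\Q}\Q_p .
\]
An idele class character $\chi$ and a class $Z\in\NS(J)\otimes\Q$ of degree zero on $X$ determine a function $F_{\chi,Z}$ on $X(K_p)$, which is a sum of local heights above $p$. They also determine a quadratic polynomial $Q_{\chi,Z}$ on $J(K)\otimes\Q_p$, which is a global height. Letting $\chi$ and $Z$ run through bases gives vectors $F$ and $Q$, and the local heights away from $p$ give a finite set $\Omega$. Let $\Sigma$ be the set of $z\in X(K_p)$ such that
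\begin{equation}\label{eq:system}
\log(z-b)=\log a,\qquad F(z)-Q(a)\in\Omega
\end{equation}
for some $a\in J(K)\otimes\Q_p$. Then $X(K)\subset X(K_p)_2\subset\Sigma$. If $\log$ is an isomorphism, then $a$ is determined by $z$, and \eqref{eq:system} is a system of equations of the kind in Theorem \ref{thm:BD}(ii).

We measure the endomorphisms of $J$ as follows. Write $\End_K(J)\otimes\R$ as a product of matrix algebras of sizes $n_i$ over real division algebras, and put $\nu=\sum n_i$. Then $\nu\le\rho$, with equality if $\End_K(J)$ is commutative, and $\nu>1$ if and only if $\rho>1$. If $J$ has multiplication over $K$ by a totally real field of degree $n$, then $\nu\ge n$.

\begin{Theorem}[Quadratic Chabauty over a number field]\label{thm:main}
Let $K$ be any number field. If
\[
\nu>(k+1)(r_1+r_2),
\]
then $\Sigma$ and $X(K_p)_2$ are finite. In particular they are finite if $r=dg$, the closure of $J(K)$ has finite index in $J(K_p)$, and $\nu>r_1+r_2$.
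\end{Theorem}

When $r_1+r_2=1$ the last condition is $\rho>1$. When $K$ is totally real and $\nu=\rho$, it is the case $r=dg$ of \eqref{eq:expected}. Section \ref{sec:sharp} explains in what sense it cannot be weakened for totally real or CM fields. In smaller rank we need no hypothesis on $\log$, and the condition does not involve $K$.

\begin{Theorem}\label{thm:rank}
Let $K$ be any number field. If $r<g+\nu-1$, then $\Sigma$ and $X(K_p)_2$ are finite. In particular they are finite whenever $r=g$ and $\rho>1$.
\end{Theorem}

One would like to reach \eqref{eq:expected} for every field, given a suitable hypothesis on the position of $J(K)$. We do not achieve this unconditionally, but we can prove the following. For an embedding $\sigma:K\to\C_p$ let $J_\sigma$ be the base change of $J$. Put $\bJ=\prod_\sigma J_\sigma$, and let $\Gamma\subset\Lie\bJ$ be the $\C_p$-span of $\log J(K)$. Say that $J(K)$ is \emph{evenly distributed} if $k=0$ and
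\[
\dim(\Gamma\cap\Lie B)\le \frac{r}{dg}\dim B
\]
for every abelian subvariety $B$ of $\bJ$. This is automatic if $\log$ is an isomorphism. Let $\widetilde K\subset\C_p$ be the Galois closure of $K$. In some cases we take as a hypothesis the following instance of the algebraic independence of $p$-adic logarithms.
\begin{itemize}
\item[(AI)] The $p$-adic logarithms of a system of fundamental units of $\widetilde K$ are algebraically independent over $\Q$.
\end{itemize}

\begin{Theorem}\label{thm:expected}
Suppose that $J(K)$ is evenly distributed and that
\[
r\le d(g-1)+(r_2+1)(\nu-1).
\]
Then $\Sigma$ is finite in each of the following cases.\\
(i) $K$ is totally real.\\
(ii) $\Hom(J_\sigma,J_{\sigma'})=0$ for all $\sigma\ne\sigma'$, and either $K/\Q$ is Galois or \textup{(AI)} holds. In this case $\nu$ may be replaced by $\rho$.\\
(iii) \textup{(AI)} holds, and either $d$ is prime or $\Gal(\widetilde K/\Q)$ is doubly transitive on the embeddings of $K$.
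\end{Theorem}

We recall the equations in Section \ref{sec:equations}. The proof of Theorem \ref{thm:main} then has two stages. In Section \ref{sec:unlikely} we show that infinitely many solutions give rise to an algebraic variety $Y\subset\prod_\sigma X_\sigma$ on which the N\'eron--Severi classes attached to the pairs $(\chi,Z)$ span a small space. This use of functional transcendence is due to Dogra \cite{dogra} and Hast \cite{hast}. We give a short proof of the case we need, following Ax \cite{ax} and the nonabelian form of his argument in \cite{BSCFN}.

The second stage, in Section \ref{sec:NS}, is the new one. We bound this span from below without classifying the possible $Y$. If $\chi$ has positive coordinates, the idempotents of $\End_K(J)\otimes\R$ give semipositive Hermitian forms, and these cannot cancel. We pass from positive vectors to real spaces of characters by a convexity argument, and from real spaces to arbitrary ones by comparing a space with its complex conjugate. The only facts used about the units of $K$ are their rank and their norm, so no $p$-adic transcendence is needed. The three theorems are deduced in Section \ref{sec:finiteness}.

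\section{$p$-adic heights over number fields}\label{sec:equations}

This section collects known material. The constructions are those of \cite[\S\S4--5]{BD1}; for general number fields see also \cite[\S2]{BBHJM}. Let $I$ be the set of embeddings $\sigma:K\to\C_p$, and let $N$ be the kernel of $\NS(J)\otimes\Q\to\NS(X)\otimes\Q$. It is a hyperplane, of dimension $\rho-1$.

\subsection{Idele class characters}
Let $\chi:\mathbb A_K^\times/K^\times\to\Q_p$ be a continuous homomorphism. For $v\mid p$, its restriction to $\cO_v^\times$ is $\ell_{\chi,v}\circ\log$ for a $\Q_p$-linear map $\ell_{\chi,v}:K_v\to\Q_p$. There are unique $\chi_\sigma\in\C_p$ with $\sum_{v\mid p}\ell_{\chi,v}=\sum_{\sigma\in I}\chi_\sigma\sigma$ on $K_p$. As the class group is finite, $\chi\mapsto(\chi_\sigma)$ identifies the space of characters, tensored with $\C_p$, with
\[
W_K=\Bigl\{(\chi_\sigma)\in\C_p^I:\ \sum_\sigma\chi_\sigma\log\sigma(u)=0\text{ for all }u\in\cO_K^\times\Bigr\}.
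\]
Units have norm $\pm1$, so $W_K$ contains $\one=(1,\dots,1)$. By Dirichlet's theorem it has codimension at most $r_1+r_2-1$, and hence dimension at least $r_2+1$. Equality is Leopoldt's conjecture.

\subsection{Selmer varieties and mixed extensions}
Let $V=T_pJ\otimes\Q_p$, and let $U_2$ be the depth two quotient of the $\Q_p$-unipotent \'etale fundamental group of $X_{\overline K}$ at $b$. Path torsors define maps $j_v:X(K_v)\to H^1(G_v,U_2)$. As in \cite[Definition 2.2]{BD1}, $\Sel(U_2)$ consists of the global $U_2$-torsors which are crystalline above $p$, lie in $j_v(X(K_v))$ at each prime $v\nmid p$, and have abelianisation in $J(K)\otimes\Q_p$. We let $X(K_p)_2$ be the set of $(z_v)_{v\mid p}$ such that $(j_v(z_v))_{v\mid p}$ is the localisation of an element of $\Sel(U_2)$.

A nonzero $Z\in N$ defines an alternating form $V\otimes V\to\Q_p(1)$ which vanishes on the dual of the cup product. Pushing out the depth two enveloping algebra along this form gives a mixed extension $A_Z(b)$, with graded pieces $\Q_p$, $V$, $\Q_p(1)$ and an action of $U_2$. Write $A_Z(b)^{(P)}$ for its twist by a torsor $P$, and $A_Z(b,z)$ for its twist by the torsor of paths from $b$ to $z$.

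Fix a splitting of the Hodge filtration at each $v\mid p$. Nekov\'a\v r \cite{nekovar} attaches to $\chi$ local heights $h_v^\chi$ of mixed extensions and a global bilinear pairing $h^\chi$. We use two facts from \cite[\S4.3, \S5.2, Theorem 6.3]{BD1}.
\begin{itemize}
\item There are $\phi_Z\in\End_K(J)\otimes\Q$ and $c_Z\in J(K)\otimes\Q$ such that, if $P\in\Sel(U_2)$ has abelianisation $a$, then
\begin{equation}\label{eq:global}
\sum_v h_v^\chi\bigl(A_Z(b)^{(P)}\bigr)=h^\chi(a,\phi_Z(a)+c_Z).
\end{equation}
\item For $v\nmid p$, the function $z\mapsto h_v^\chi(A_Z(b,z))$ takes finitely many values on $X(K_v)$, and it vanishes if $v$ is a prime of good reduction.
\end{itemize}
Let $Q_{\chi,Z}(a)$ be the right hand side of \eqref{eq:global}, and put
\[
F_{\chi,Z}(z)=\sum_{v\mid p}h_v^\chi(A_Z(b,z_v)).
\]
From now on $\chi$ and $Z$, when used as subscripts, run through fixed bases. Put $F=(F_{\chi,Z})$ and $Q=(Q_{\chi,Z})$. Let $\Omega$ be the finite set of vectors $(-\sum_{v\nmid p}h_v^\chi(A_Z(b,y_v)))_{\chi,Z}$ with $y_v\in X(K_v)$. This completes the definition of $\Sigma$, and \eqref{eq:global} shows that $X(K_p)_2\subset\Sigma$.

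\subsection{Local heights above $p$}
Write $\cl(Z)\in\wedge^2H^1_{\dR}(X)=H^2_{\dR}(J)$ for the de Rham class of $Z$.

\begin{Lemma}\label{lem:local}
There is a constant $\kappa\in\Q^\times$, independent of $v$ and $Z$, with the following property. Let $v\mid p$ and $z_0\in X(K_v)$, and let $\D_v$ be a sufficiently small closed disk around $z_0$. There are rational differentials $\eta_i,\eta_i'$ $(1\le i\le 2g)$ and $\xi$ on $X_{K_v}$ without poles on $\D_v$, and analytic functions $x_i,x_i',\tau$ on $\D_v$, such that:\\
(i) the $\eta_i,\eta_i'$ are of the second kind, and $\sum_i[\eta_i]\wedge[\eta_i']=\kappa\cl(Z)$;\\
(ii) $\dd x_i=\eta_i$, $\dd x_i'=\eta_i'$ and $\dd\tau=\xi+\sum_i x_i\eta_i'$;\\
(iii) there is a bilinear form $\langle\,,\rangle$ over $K_v$ such that, for all $\chi$ and all $z\in\D_v(K_v)$,
\[
h_v^\chi(A_Z(b,z))=\ell_{\chi,v}\bigl(\tau(z)+\langle x(z),x'(z)\rangle\bigr).
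\]
\end{Lemma}

\begin{proof}
We use the comparison theorem for path torsors \cite{olsson,kim} in the following form (see \cite[\S\S4--5]{BDMTV}). The representation $A_Z(b,z)$ is crystalline, and $D_{\dR}(A_Z(b,z))$ is the fibre at $z$ of an algebraic connection $\mathcal A_Z$ on $X_{K_v}$. This is the pushout of the universal depth two unipotent connection along $\cl(Z)$. It has a horizontal weight filtration with constant graded pieces $K_v$, $V_{\dR}=H^1_{\dR}(X_{K_v})^*$, $K_v$, and a Hodge filtration by algebraic subbundles. Parallel transport within a residue disk commutes with the $K_v$-linear power of Frobenius on the fibres.

On a Zariski neighbourhood of $z_0$, identify $\mathcal A_Z$ with the sum of its weight graded pieces, compatibly with both filtrations. The eigenvalues of Frobenius on the three pieces have different weights. Hence the weight filtration on the fibre at $z$ has a unique Frobenius equivariant splitting $\Theta(z)$, and $\Theta$ is horizontal. Writing the connection as $\dd-\Lambda$, we have $\dd\Theta=\Lambda\Theta$ with
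\[
\Lambda=\begin{pmatrix}0&0&0\\ \eta&0&0\\ \xi&\eta'&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}1&0&0\\ x&1&0\\ \tau&x'&1\end{pmatrix}.
\]
This is (ii). The column $\eta$ and the row $\eta'$ represent the extension classes of the two length two subquotients of $\mathcal A_Z$. These lie in $H^1_{\dR}(X_{K_v})\otimes V_{\dR}$ and $H^1_{\dR}(X_{K_v})\otimes V_{\dR}^*$. Up to universal constants they are the identity and $\cl(Z)$, which gives (i). Finally, let $\pi$ be the projector of $V_{\dR}$ onto the chosen complement of $F^0$. Nekov\'a\v r's local height is $\ell_{\chi,v}(\tau-x'\pi(x))$; see \cite[\S4.3.2]{BD1} and \cite[Lemma 5.5]{BDMTV}. This gives (iii).
\end{proof}

Choose $\D_v$ inside a residue disk, and small enough for every $Z$ in our basis. We may also suppose that $H^1_{\dR}(X_{K_v})$ is spanned by differentials of the second kind having analytic primitives on $\D_v$. Every differential of the second kind without poles on $\D_v$ then has such a primitive.

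Given a disk $\D_v$ for each $v\mid p$, let $\D_\sigma\subset X_\sigma$ be the base change of the disk at the place induced by $\sigma$. Put
\[
\bX=\prod_{\sigma\in I}X_\sigma,\qquad \D=\prod_{\sigma\in I}\D_\sigma .
\]
Finitely many such polydisks cover the compact set $X(K_p)\subset\bX(\C_p)$. By Lemma \ref{lem:local}, $F_{\chi,Z}$ extends to the analytic function
\begin{equation}\label{eq:F}
F_{\chi,Z}=\sum_{\sigma\in I}\chi_\sigma\bigl(\tau+\langle x,x'\rangle\bigr)_{Z,\sigma}
\end{equation}
on $\D$. The map $z\mapsto\log(z-b)\in\Lie\bJ$ is also analytic on $\D$, and its coordinates are primitives of regular differentials.

\begin{Definition}
The system \eqref{eq:system} is \emph{zero-dimensional} if, for each such $\D$, only finitely many $z\in\D(\C_p)$ satisfy it for some $a\in J(K)\otimes\C_p$.
\end{Definition}

This implies that $\Sigma$ is finite, and we prove all three theorems in this stronger form.

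\section{Unlikely intersections and the height equations}\label{sec:unlikely}

For the rest of the paper we fix an isomorphism of fields $\C_p\simeq\C$, and use it to identify the two.

\subsection{A finiteness criterion}
Let $Y\subset\bX$ be an irreducible closed subvariety of dimension $e$. Let $B\subset\bJ$ be the abelian subvariety generated by differences of points of $Y$. Since $Y$ surjects onto a product of $e$ of the curves $X_\sigma$, we have:
\begin{equation}\label{eq:onto}
B\to\prod_{\sigma\in S'}J_\sigma\ \text{ is surjective for some }S'\subset I\text{ with }|S'|=e.
\end{equation}
In particular $\dim B\ge eg$. Define a $\Q$-linear map
\[
\Psi_Y:\Q^I\otimes\NS(J)\to\NS(B)\otimes\Q,\qquad \chi\otimes Z\mapsto\sum_\sigma\chi_\sigma(\pr_\sigma^*Z)|_B ,
\]
and extend scalars to $\C$. We view $\NS(B)\otimes\C$ as a subspace of $\wedge^2H^1_{\dR}(B)$. For a subspace $W\subset\C^I$ put
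\[
c_Y(W)=\dim\Psi_Y(W\otimes N),\qquad \delta_Y=\dim B-\dim(\Gamma\cap\Lie B).
\]
These numbers count the height equations and the linear equations which remain independent on $Y$.

\begin{Proposition}\label{prop:criterion}
If \eqref{eq:system} is not zero-dimensional, then there is an irreducible closed subvariety $Y\subset\bX$ of dimension $e\ge1$ with
\[
\delta_Y\le e-1\qquad\text{and}\qquad c_Y(W_K)+\delta_Y\le e+k-1 .
\]
\end{Proposition}

\subsection{Functional transcendence}\label{subsec:AS}
Let $\mathcal Y$ be a reduced irreducible closed analytic subspace of $\D$ of dimension $n\ge 1$, and let $Y$ be its Zariski closure in $\bX$. Expanding at a smooth point embeds $\cO(\mathcal Y)$, and hence $\C(Y)$, in the fraction field $M$ of $\C[[t_1,\dots,t_n]]$. The common kernel of the derivations $\partial/\partial t_j$ of $M$ is $\C$.

Consider the forms $\eta=\sum_\sigma\pr_\sigma^*\eta_\sigma$ with $\eta_\sigma$ of the second kind and without poles on $\D_\sigma$. They represent all classes in $H^1_{\dR}(\bX)=H^1_{\dR}(\bJ)$, and each has an analytic primitive $x_\eta$ on $\D$. Let $L\subset M$ be the field generated over $\C(Y)$ by these primitives.

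\begin{Lemma}\label{lem:AS}
(i) If the class of $\eta$ vanishes on $B$, then $x_\eta\in\C(Y)$.\\
(ii) Let $f_1,\dots,f_c$ $(c\ge0)$ be functions $F_{\chi,Z}$ whose classes $\Psi_Y(\chi\otimes Z)$ are linearly independent. Then
\[
\trdeg_\C L(f_1,\dots,f_c)\ge 2\dim B+c+1 .
\]
\end{Lemma}

\begin{proof}
We work with abstract K\"ahler differentials $\Omega^\bullet_{M/\C}$. Let $\iota_j$ be contraction with $\partial/\partial t_j$. Rational forms without poles on $\D$ define elements of $\Omega^1_{\C(Y)/\C}$, and so of $\Omega^1_{M/\C}$. An identity between analytic differentials need not hold in $\Omega^1_{M/\C}$, but by the chain rule it holds after applying any $\iota_j$.

Call $\theta\in\Omega^1_{M/\C}$ \emph{horizontal} if $\iota_j\theta=0$ and $\iota_j\dd\theta=0$ for all $j$. Horizontal forms which are linearly independent over $\C$ are linearly independent over $M$. Indeed, take a shortest relation $\sum m_i\theta_i=0$, with one coefficient equal to $1$. Applying the Lie derivative $\dd\iota_j+\iota_j\dd$ gives the shorter relation $\sum(\partial m_i/\partial t_j)\theta_i=0$, so all the $m_i$ lie in $\C$.

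The form $\alpha(\eta)=\dd x_\eta-\eta$ is closed and horizontal, and it is linear in $\eta$. If $[\eta]$ vanishes on $B$, then it vanishes on a resolution of $Y$, so $\eta=\dd f$ with $f\in\C(Y)$. Then $x_\eta-f\in\C$, which proves (i) and shows that $\alpha(\eta)=0$. Conversely, suppose $\alpha(\eta)=0$. Then $\eta$ is exact on a dense open subset of a smooth projective model $Y'$ of $\C(Y)(x_\eta)$, which we may choose to map onto $Y$. Hence $[\eta]$ vanishes in $H^1_{\dR}(Y')$. As the Albanese variety of $Y'$ surjects onto $B$, the class $[\eta]$ vanishes on $B$. Thus $\alpha$ induces an injection $H^1_{\dR}(B)\to\Omega^1_{M/\C}$. The images $\alpha_1,\dots,\alpha_{2\dim B}$ of a basis are independent over $M$, so $\wedge^2\alpha:\wedge^2H^1_{\dR}(B)\to\Omega^2_{M/\C}$ is injective too.

For each $Z$ and $\sigma$, take the data of Lemma \ref{lem:local} on $\D_\sigma$ and put
\[
\beta_{Z,\sigma}=\dd\tau-\xi-\sum_i x_i\eta_i'-\sum_i x_i'\,\alpha(\eta_i).
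\]
This is killed by every $\iota_j$. The forms $\xi,\eta_i,\eta_i'$ are pulled back from one curve, so they are closed and $\eta_i\wedge\eta_i'=0$. Therefore
\[
\dd\beta_{Z,\sigma}=\sum_i\bigl(-\alpha(\eta_i)\wedge\eta_i'+\alpha(\eta_i)\wedge\dd x_i'\bigr)=\sum_i\alpha(\eta_i)\wedge\alpha(\eta_i').
\]
It follows that $\beta_{\chi,Z}=\sum_\sigma\chi_\sigma\beta_{Z,\sigma}$ is horizontal, and that
\[
\dd\beta_{\chi,Z}=\kappa\,(\wedge^2\alpha)\bigl(\Psi_Y(\chi\otimes Z)\bigr).
\]
Let $\beta_1,\dots,\beta_c$ be the forms corresponding to $f_1,\dots,f_c$. Their differentials are independent over $\C$, and the $\alpha_i$ are closed. So the $\alpha_i$ and $\beta_i$ together are independent over $\C$, and hence over $M$.

Put $L'=L(f_1,\dots,f_c)$. By \eqref{eq:F}, $\sum_\sigma\chi_\sigma\tau_{Z,\sigma}$ differs from $F_{\chi,Z}$ by an element of $L$. Hence these $2\dim B+c$ forms lie in $M\otimes_{L'}\Omega^1_{L'/\C}$, which has dimension $\trdeg_\C L'$. Since $L'\ne\C$, some $\iota_j$ is nonzero on this space, and all our forms lie in its kernel. This proves (ii).
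\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
For some $\D$ and some $\omega\in\Omega$, infinitely many $z\in\D(\C_p)$ are such that $(\log(z-b),F(z)-\omega)$ lies in the image of the polynomial map $(\log,Q)$ on $J(K)\otimes\C$. The analytic Zariski closure of this set has an irreducible component $\mathcal Y$ of positive dimension, in which the solutions are Zariski dense. We use the notation of Section \ref{subsec:AS}.

The algebraic Zariski closure of the image of $\mathcal Y$ under $(\log(z-b),F-\omega)$ is irreducible. It meets the image of $(\log,Q)$ in a dense constructible subset, which therefore contains its generic point. So over some extension of $M$ there is a point $a$ with $\log(z-b)=\log a$ and $F=Q(a)+\omega$. This has two consequences: $\log(z-b)$ lies in $\Gamma\otimes M$, and
\begin{equation}\label{eq:upper1}
\trdeg_L L(F)\le k .
\end{equation}

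An invariant differential on $\bJ$ which vanishes on $B$ vanishes on $Y$, so its primitive is constant. Hence $\log(z-b)$ lies in a translate of $\Lie B$ defined over $\C$, and so in such a translate of $\Gamma\cap\Lie B$. The primitives of invariant differentials therefore generate a field of transcendence degree at most $\dim B-\delta_Y$. By Lemma \ref{lem:AS}(i), $L$ is generated over $\C(Y)$ by these and $\dim B$ further primitives. Thus
\begin{equation}\label{eq:upper2}
\trdeg_\C L\le e+2\dim B-\delta_Y .
\end{equation}
Comparing \eqref{eq:upper2} with Lemma \ref{lem:AS}(ii) for $c=0$ gives the first inequality. Comparing \eqref{eq:upper1} and \eqref{eq:upper2} with the case $c=c_Y(W_K)$ gives the second.
\end{proof}

\section{Independence of N\'eron--Severi classes}\label{sec:NS}

In this section $Y\subset\bX$ is any irreducible closed subvariety of dimension $e\ge1$. Our aim is a lower bound for $c_Y(W)$ in which $W$ enters only through its codimension.

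Put $T_\sigma=\Lie J_\sigma$, and $T_S=\bigoplus_{\sigma\in S}T_\sigma$ for $S\subset I$. We use the standard description of N\'eron--Severi groups by Hermitian forms \cite[Chapters 2 and 5]{BL}. The principal polarisation gives a positive definite form $H_\sigma$ on $T_\sigma$. It identifies $\NS(J)\otimes\R$ with the Rosati symmetric part of $\End_K(J)\otimes\R$, which acts on each $T_\sigma$ by self-adjoint operators. The space $\NS(B)\otimes\R$ embeds in the space of Hermitian forms on $\Lie B$, and for real $\chi$ and $Z$,
\[
\Psi_Y(\chi\otimes Z)(x,y)=\sum_\sigma\chi_\sigma H_\sigma(Zx_\sigma,y_\sigma).
\]
The Rosati involution is positive, so in suitable bases it is conjugate transposition on each matrix factor. Hence there are nonzero symmetric orthogonal idempotents $\varepsilon_1,\dots,\varepsilon_\nu$ with sum $1$. The integer $g_i=\dim\varepsilon_iT_\sigma\ge1$ is half the trace of $\varepsilon_i$ on homology, so it does not depend on $\sigma$. We order the idempotents so that $g_1\le\dots\le g_\nu$. Since $\sum g_i=g$, we have $\nu\le g$.

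\subsection{Positive characters}

\begin{Lemma}\label{lem:positive}
Let $S'\subset S\subset I$ with $S$ nonempty, and let $\chi_\sigma>0$ for $\sigma\in S$. Let $P\subset T_I$ be a subspace which surjects onto $T_{S'}$. Then the Hermitian forms $\sum_{\sigma\in S}\chi_\sigma H_\sigma(Zx_\sigma,y_\sigma)$ on $P$, for $Z\in N\otimes\R$, span a space of dimension at least $\nu|S'|/|S|-1$.
\end{Lemma}

\begin{proof}
Let $\psi_i$ be the form on $P$ given by the same formula with $Z=\varepsilon_i$. Since $N$ is a hyperplane, it is enough to show that the $\psi_i$ span a space of dimension at least $\nu|S'|/|S|$. Put $a_i=0$ if $\psi_i$ lies in the span of $\psi_1,\dots,\psi_{i-1}$, and $a_i=1$ otherwise. The dimension in question is $\sum a_i$.

As the $\chi_\sigma$ are positive, the kernel of $\psi_i$ is
\[
\{x\in P:\varepsilon_ix_\sigma=0\text{ for all }\sigma\in S\},
\]
which has codimension at most $|S|g_i$. The intersection of the kernels of $\psi_1,\dots,\psi_l$ is unchanged if we omit those with $a_i=0$. So its codimension is at most $|S|\sum_{i\le l}a_ig_i$. On the other hand its codimension is at least $|S'|\sum_{i\le l}g_i$, because $P$ surjects onto $T_{S'}$. Hence
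\[
m_l:=\sum_{i\le l}(|S|a_i-|S'|)g_i\ge0\qquad(1\le l\le\nu).
\]
Summation by parts now gives
\[
\sum_{i=1}^\nu(|S|a_i-|S'|)=\frac{m_\nu}{g_\nu}+\sum_{l<\nu}m_l\Bigl(\frac1{g_l}-\frac1{g_{l+1}}\Bigr)\ge0. \qedhere
\]
\end{proof}

Take $S'$ as in \eqref{eq:onto}. The lemma with $S=I$ and $P=\Lie B$, and the injectivity of pullback along \eqref{eq:onto}, give respectively
\begin{equation}\label{eq:extremes}
c_Y(\C\one)\ge\frac{\nu e}{d}-1,\qquad c_Y(\C^I)\ge e(\rho-1).
\end{equation}

\subsection{Real spaces of characters}

\begin{Lemma}\label{lem:real}
Let $W\subset\C^I$ be a subspace of codimension $u$ which contains $\one$ and is stable under complex conjugation. There are finitely many triples of integers $s_j\ge1$, $e_j\ge0$, $c_j\ge0$ with
\[
\sum_j(s_j-1)=u,\qquad \sum_je_j=e,\qquad \sum_jc_j\le c_Y(W),\qquad c_j\ge\frac{\nu e_j}{s_j}-1 .
\]
In particular, for any integer $q$,
\begin{equation}\label{eq:round}
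\nu>qs_j\quad\Longrightarrow\quad c_j\ge qe_j .
\end{equation}
\end{Lemma}

\begin{proof}
We first partition $I$ into blocks $S_1,S_2,\dots$. Put $I_1=I$. If $I_j$ is nonempty, let $W_j$ be the projection of $W\cap\R^I$ to $\R^{I_j}$. It contains $(1,\dots,1)$, so we may choose a nonzero vector $w_j\in W_j$ with nonnegative coordinates whose support $S_j$ is minimal. Let $\chi_j\in W\cap\R^I$ be a lift of $w_j$, and put $I_{j+1}=I_j\setminus S_j$. Thus $\chi_j$ is positive on $S_j$ and zero on all later blocks.

Any $w\in W_j$ supported in $S_j$ is a multiple of $w_j$. Indeed, subtracting $\min_{\sigma\in S_j}(w_\sigma/w_{j,\sigma})$ times $w_j$ leaves a nonnegative vector with smaller support. Hence $\dim W_{j+1}=\dim W_j-1$, and there are exactly $\dim W$ blocks. With $s_j=|S_j|$ we get $\sum(s_j-1)=d-\dim W=u$.

Let $Y_j$ be the projection of $Y$ to the coordinates in $S_1\cup\dots\cup S_j$, and put $e_j=\dim Y_j-\dim Y_{j-1}$. Then $\sum e_j=e$. By choosing a transcendence basis, we find $S_j'\subset S_j$ with $|S_j'|=e_j$ such that $Y$ surjects onto $Y_{j-1}\times\prod_{\sigma\in S_j'}X_\sigma$. Let $B_j$ be the kernel of the projection of $B$ to the coordinates in $S_1\cup\dots\cup S_{j-1}$. It contains the difference of any two points of $Y$ with the same image in $Y_{j-1}$, so it surjects onto $\prod_{\sigma\in S_j'}J_\sigma$.

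Let $c_j$ be the dimension of the restriction of $\Psi_Y(\chi_j\otimes N)$ to $\Lie B_j$. Only the coordinates in $S_j$ contribute to this restriction, so $c_j\ge\nu e_j/s_j-1$ by Lemma \ref{lem:positive}. For $i<j$ the forms in $\Psi_Y(\chi_i\otimes N)$ vanish on $\Lie B_j$. So adding $\Psi_Y(\chi_j\otimes N)$ to their span raises its dimension by at least $c_j$, and $\sum c_j\le c_Y(W)$.

Finally, \eqref{eq:round} is trivial if $e_j=0$, and otherwise follows from $c_j>qe_j-1$.
\end{proof}

\subsection{The general case}
There is no reason for $W_K$ to be stable under complex conjugation, as our identification of $\C_p$ with $\C$ is arbitrary. The next proposition shows that this costs nothing.

\begin{Proposition}\label{prop:key}
Let $W\subset\C^I$ be any subspace of codimension $u$ containing $\one$, and let $q\ge1$ be an integer with $\nu>q(u+1)$. Then $c_Y(W)\ge qe$.
\end{Proposition}

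\begin{proof}
Put $W^+=W+\overline W$ and $W^-=W\cap\overline W$. Their codimensions are $u^+=u-t$ and $u^-=u+t$ for some $0\le t\le u$, and Lemma \ref{lem:real} applies to both. The block sizes for $W^\pm$ satisfy $s_j\le u^\pm+1$. If $\nu>q(u^-+1)$, then \eqref{eq:round} gives $c_Y(W)\ge c_Y(W^-)\ge qe$.

Suppose then that $\nu\le q(u^-+1)$, so that $t\ge1$. Put
\[
\theta^\pm=q\Bigl(2-\frac{q(u^\pm+1)}{\nu}\Bigr).
\]
Then $\theta^-\le q$ and $\theta^+\le2q$, while $\theta^++\theta^->2q$ because $\nu>q(u+1)$. We claim that
\begin{equation}\label{eq:tangent}
c_Y(W^\pm)\ge\theta^\pm e-1 .
\end{equation}
The inequality $1/y\ge2-y$, applied to $y=qs_j/\nu$, gives $\nu/s_j\ge\theta^\pm$. So $c_j\ge\theta^\pm e_j-1$ for every block. We use this for one block of largest size. Every other block has $2(s_j-1)\le u^\pm$, and for these we show that $c_j\ge\theta^\pm e_j$.
\begin{itemize}
\item For $W^-$ we have $u^-\le2u$, so $s_j\le u+1$ and $\nu>qs_j$. By \eqref{eq:round}, $c_j\ge qe_j\ge\theta^-e_j$.
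\item For $W^+$ we have $u^+\le u-1$, so $2s_j\le u+1$ and $\nu>2qs_j$. By \eqref{eq:round}, $c_j\ge2qe_j\ge\theta^+e_j$.
\end{itemize}
Summing over the blocks proves \eqref{eq:tangent}.

Let $C=\Psi_Y(W\otimes N)$. Since $\Psi_Y$ is defined over $\Q$, we have $\Psi_Y(W^+\otimes N)=C+\overline C$ and $\Psi_Y(W^-\otimes N)\subset C\cap\overline C$. Therefore
\[
2c_Y(W)\ge c_Y(W^+)+c_Y(W^-)\ge(\theta^++\theta^-)e-2>2qe-2 .
\]
As $c_Y(W)$ is an integer, it is at least $qe$.
\end{proof}

\section{Finiteness results}\label{sec:finiteness}

In the proof of each theorem we suppose that \eqref{eq:system} is not zero-dimensional, and take $Y$ as in Proposition \ref{prop:criterion}. With $c=c_Y(W_K)$ and $\delta=\delta_Y$, we then have
\begin{equation}\label{eq:bad}
\delta\le e-1,\qquad c+\delta\le e+k-1 .
\end{equation}

\subsection{Arbitrary number fields}

\begin{proof}[Proof of Theorem \ref{thm:main}]
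The space $W_K$ contains $\one$ and has codimension at most $r_1+r_2-1$. Proposition \ref{prop:key} with $q=k+1$ gives $c\ge(k+1)e\ge e+k$, contradicting \eqref{eq:bad}. For the last assertion, the finite index hypothesis says that $\log$ is surjective, so $r=dg$ implies $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We show that \eqref{eq:bad} forces $r\ge g+\nu-1$. We have $r=k+\dim\Gamma$ and $\dim\Gamma\ge\dim B-\delta\ge eg-\delta$. Hence
\begin{equation}\label{eq:rank}
r\ge c+e(g-1)+1 .
\end{equation}
If $e\ge2$, then $r\ge2g-1\ge g+\nu-1$.

If $e=1$, then $\delta=0$ and $c\le k$. So $\Gamma$ contains $\Lie B$. As $\Gamma$ is stable under $\End_K(J)$, it contains the direct sum of the spaces $\varepsilon_i\Lie B$. Their dimensions $m_i$ are at least $1$ by \eqref{eq:onto}. The form $\Psi_Y(\one\otimes\varepsilon_i)$ has rank $m_i$, and the sum of these $\nu$ forms is positive definite. Choose $m$ of them which are a basis of their span. They have no common kernel, so their ranks add up to at least $\dim B\ge g$. Therefore
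\[
\dim\Gamma\ge\sum_i m_i\ge g+\nu-m .
\]
Since $N$ is a hyperplane, $k\ge c\ge m-1$. Adding the two inequalities gives $r\ge g+\nu-1$.
\end{proof}

\begin{Remark}
If $r_1+r_2=1$, then $W_K=\C^I$, so $c\ge e(\rho-1)$ by \eqref{eq:extremes}. By \eqref{eq:bad} and \eqref{eq:rank}, Theorems \ref{thm:main} and \ref{thm:rank} then hold with $\rho$ in place of $\nu$. For other fields our argument does not give this when $\nu<\rho$.
\end{Remark}

\subsection{The expected range}
To go further we need to know something about the position of $W_K$ relative to rational subspaces. A symmetry is enough.

\begin{Lemma}\label{lem:symmetry}
Let $G=\Gal(\widetilde K/\Q)$. Suppose either that $K/\Q$ is Galois and $G$ acts on $I$ through the source, or that \textup{(AI)} holds and $G$ acts on $I$ through the target. Then the function $R\mapsto\dim(W_K\cap R_\C)$ on subspaces $R\subset\Q^I$ is $G$-invariant.
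\end{Lemma}

\begin{proof}
In the first case $G$ preserves $\cO_K^\times$, and hence $W_K$. In the second, $W_K$ is defined over the field generated by the logarithms of the units of $\widetilde K$. By (AI), each $\gamma\in G$ induces an automorphism of this field with $\log u\mapsto\log\gamma(u)$. Applied to coordinates, it sends $(\log\sigma(u))_\sigma$ to $(\log\gamma\sigma(u))_\sigma$. So it moves $W_K$ in the same way as the corresponding permutation of $I$, while it fixes every rational subspace.
\end{proof}

We combine this with the usual Harder--Narasimhan argument: the points at which a submodular function is smallest are closed under sums, so the largest of them is stable under every symmetry of the function.

\begin{proof}[Proof of Theorem \ref{thm:expected}]
We show in each case that
\begin{equation}\label{eq:goal}
c>\frac ed(r_2+1)(\nu-1)-1 ,
\end{equation}
with $\rho$ in place of $\nu$ in case (ii). This suffices. Indeed, even distribution gives $k=0$, $r\le dg$ and $\delta\ge(1-r/dg)\dim B\ge e(dg-r)/d$. Together with \eqref{eq:goal} and the bound on $r$, this yields $c+\delta>e-1$, contradicting \eqref{eq:bad}.

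(i) Here $r_2=0$, and \eqref{eq:goal} follows from \eqref{eq:extremes}.

(ii) For $S\subset I$ let $f(S)$ be the dimension of the projection of $W_K$ to $\C^S$. The function $f(S)-|S|f(I)/d$ is submodular, and it is $G$-invariant by Lemma \ref{lem:symmetry}. As $G$ is transitive, its minimum is attained at $\emptyset$ or $I$, where it vanishes. Hence $f(S)\ge|S|(r_2+1)/d$. Now let $S$ be the set of coordinates which are nonconstant on $Y$, so that $|S|\ge e$. The $J_\sigma$ have no common isogeny factors, so $B=\prod_{\sigma\in S}J_\sigma$. Thus $c=(\rho-1)f(S)\ge e(r_2+1)(\rho-1)/d$.

(iii) By (i) we may assume $d>1$. The representation $R_0=\Q^I/\Q\one$ of $G$ is irreducible over $\Q$; when $d$ is prime this is because $G$ contains a $d$-cycle. Put $W_0=W_K/\C\one$ and $\lambda=\dim W_0/(d-1)\in[0,1]$. The function $\lambda\dim R-\dim(W_0\cap R_\C)$ on subspaces $R\subset R_0$ is submodular and $G$-invariant, and it vanishes at $0$ and $R_0$. So it is nonnegative. Filtering $R_0\otimes N\simeq R_0^{\rho-1}$ by coordinates and applying this to each graded piece, we get
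\[
\dim\bigl((W_0\otimes N)\cap R_\C\bigr)\le\lambda\dim R\qquad\text{for every subspace }R\subset R_0\otimes N .
\]
Take $R$ to be the kernel of the surjection $R_0\otimes N\to\Psi_Y(\Q^I\otimes N)/\Psi_Y(\one\otimes N)$. This gives $c-c_Y(\C\one)\ge\lambda\bigl(c_Y(\C^I)-c_Y(\C\one)\bigr)$. By \eqref{eq:extremes},
\[
c\ge\lambda e(\nu-1)+(1-\lambda)\Bigl(\frac{\nu e}d-1\Bigr)=\frac ed(\nu-1)\dim W_K-(1-\lambda)\Bigl(1-\frac ed\Bigr).
\]
Since $\dim W_K\ge r_2+1$ and the last term is less than $1$, this proves \eqref{eq:goal}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{Proposition}\label{prop:sharp}
Let $K$ be a totally real field satisfying Leopoldt's conjecture at $p$. Suppose that $\End_K(J)$ is commutative, that $r=dg$, and that the closure of $J(K)$ has finite index in $J(K_p)$. Then \eqref{eq:system} is zero-dimensional if and only if $\rho>d$.
\end{Proposition}

\begin{proof}
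As $\nu=\rho$, the condition is sufficient by the proof of Theorem \ref{thm:main}. Conversely, suppose $\rho\le d$. Since $\log$ is an isomorphism and $\dim W_K=1$, for each $\omega\in\Omega$ the system consists of $\rho-1<d$ analytic equations on a polydisk of dimension $d$. For some $\omega$ the point $b$ is a solution. By Krull's principal ideal theorem, the space of solutions has positive dimension there.
\end{proof}

\begin{Remark}
The same obstruction occurs for a CM field $K$, whose maximal real subfield $K^+$ has degree $r_1+r_2$. Suppose that $X$, $b$, the endomorphisms of $J$ and the Hodge splittings are defined over $K^+$, and that the hypotheses of Proposition \ref{prop:sharp} hold over $K^+$. On points and classes coming from $K^+$, the heights attached to $\chi$ are those attached to its restriction to the ideles of $K^+$. So every solution over $K^+$ is a solution over $K$, and the system over $K$ is not zero-dimensional when $\nu\le r_1+r_2$. On the other hand, \eqref{eq:expected} holds over $K$ as soon as $r\le dg$ and $\rho\ge3$. For such curves the correct threshold is therefore that of Theorem \ref{thm:main}, rather than the one found by counting equations.
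\end{Remark}

\begin{thebibliography}{99}

\bibitem{ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BBBM}
J.~S. Balakrishnan, A.~Besser, F.~Bianchi, and J.~S. M\"uller, \emph{Explicit quadratic Chabauty over number fields}, Israel J. Math. \textbf{243} (2021), 185--232.

\bibitem{BBHJM}
J.~S. Balakrishnan, L.~A. Betts, D.~R. Hast, A.~Jha, and J.~S. M\"uller, \emph{Rational points on the non-split Cartan modular curve of level 27 and quadratic Chabauty over number fields}, arXiv:2501.07833.

\bibitem{BD1}
J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, with an appendix by J.~S. M\"uller, Duke Math. J. \textbf{167} (2018), 1981--2038.

\bibitem{BDMTV}
J.~S. Balakrishnan, N.~Dogra, J.~S. M\"uller, J.~Tuitman, and J.~Vonk, \emph{Explicit Chabauty--Kim for the split Cartan modular curve of level 13}, Ann. of Math. (2) \textbf{189} (2019), 885--944.

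\bibitem{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, Berlin, 2004.

\bibitem{BSCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.

\bibitem{CLXY}
P.~\v Coupek, D.~T.-B.~G. Lilienfeldt, L.~X. Xiao, and Z.~Yao, \emph{Geometric quadratic Chabauty over number fields}, arXiv:2108.05235.

\bibitem{dogra}
N.~Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. \textbf{389} (2024), 1--62.

\bibitem{faltings}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{hast}
D.~R. Hast, \emph{Functional transcendence for the unipotent Albanese map}, Algebra Number Theory \textbf{15} (2021), 1565--1580.

\bibitem{kim}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

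\bibitem{nekovar}
J.~Nekov\'a\v r, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Birkh\"auser, Boston, 1993, pp.~127--202.

\bibitem{olsson}
M.~C. Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. \textbf{210} (2011), no.~990.

\bibitem{siksek}
S.~Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory \textbf{7} (2013), 765--793.

\bibitem{zehavi}
S.~Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

\end{thebibliography}

\end{document}
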